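\documentclass{amsproc}
\usepackage{amssymb,amsmath,hyperref}

\newcommand{\BQ}{\mathbb{Q}}\newcommand{\BR}{\mathbb{R}}
\newcommand{\BC}{\mathbb{C}}\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BH}{\mathbb{H}}\newcommand{\RN}{\mathrm{N}}
\newcommand{\CO}{\mathcal{O}}\newcommand{\CB}{\mathcal{B}}
\newcommand{\CM}{\mathcal{M}}\newcommand{\CE}{\mathcal{E}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\PGL}{\mathrm{PGL}}\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\nd}{\mathrm{d}}\newcommand{\eps}{\varepsilon}
\newcommand{\half}{\tfrac12}
\renewcommand{\Re}{\operatorname{Re}}\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Moments of Central $L$-values via a Geodesic]{Moments of Central $L$-values for Maass Forms via Periods along a Geodesic}
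\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the asymptotic formulae of Liu and Qi for the twisted first and second moments of $L(\frac12,f)$, where $f$ runs over the spherical Hecke--Maass forms over $\BQ$ or an imaginary quadratic field of class number one. All ranges and error terms are retained, and one normalizing constant is corrected. Both moments are read off from a single Poincar\'e series attached to the geodesic from $0$ to $\infty$. Neither the Kuznetsov formula nor the Vorono\"i formula is used.
\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}

The mollifier method converts asymptotic formulae for twisted moments into non-vanishing theorems for central $L$-values. For Maass forms on $\PGL_2(\BZ)$ this was carried out in \cite{Liu,BHS}, on the basis of the explicit second moment formula of Kuznetsov and Motohashi \cite{Kuz,Mot}. Liu and Qi \cite{LQ} then obtained both twisted moments over imaginary quadratic fields as well as over $\BQ$.

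The proof in \cite{LQ} passes through approximate functional equations, the Kuznetsov formula and the Vorono\"i formula. It needs asymptotics for Bessel integrals over $\BR$ and $\BC$, an analysis of their Hankel and Mellin transforms, and area estimates for certain curved regions. Later Qi \cite{Qi} obtained an explicit formula over $\BQ(i)$ along the same route, by expressing the Hankel transforms through hypergeometric functions over $\BC$.

We start instead from Hecke's observation that $L(\frac12,f)$ is the integral of $f$ along the geodesic from $0$ to $\infty$. Integrating Selberg's kernel along this geodesic in one variable gives a Poincar\'e series $\Theta$. Its Fourier coefficients yield the first moment, and its own period yields the second. The proof is short for three reasons.
\begin{itemize}
\item[(1)] The test function may be given a triple zero at $\pm i/2$ at no cost. Then every period we take converges, so the trace formula needs no regularization.
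\item[(2)] The matrices with a zero entry give the whole main term at once, by Poisson summation.
\item[(3)] The other matrices give elementary integrals of a modulated Gaussian against monotone weights. Over $\BC$, one application of the second mean value theorem bounds them.
\end{itemize}

The framework is not new. It is the relative trace formula for the split torus, used for holomorphic forms in \cite{RR,WYZ}, and developed with regularized periods for Maass forms in \cite{Tsu,Yan}. Of these, \cite{WYZ} is the closest in purpose, as it treats twisted moments and non-vanishing for Hilbert modular forms. Series of the shape of $\Theta$ go back to Huber \cite{Hub} for closed geodesics (see also \cite{MMW}). In the holomorphic case they correspond to the period kernels of \cite{KZ}, whose Fourier coefficients were used for a first moment in \cite{Koh}. Baier \cite{Bai} integrates Selberg's kernel along the same geodesic, with a cut-off, in a counting problem. A zero at $\pm i/2$ is already imposed in Motohashi's formula, of which Proposition \ref{prop: exact} is a version. Our contribution is to arrange these ideas so that they give the theorem of \cite{LQ} directly.

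\subsection*{Statement of Results}

Throughout, $F$ is either $\BQ$ or an imaginary quadratic field of class number one, with degree $N$, discriminant $d_F$ and ring of integers $\CO$. Write $\zeta_F(1+s)=\gamma_1/s+\gamma_0+O(|s|)$, and put
\begin{equation}\label{eq: constants}
\gamma_0'=\gamma_0-\gamma_1\log\frac{(2\pi)^N}{|d_F|},\qquad c_1=\frac{|d_F|^{3/2}}{8\pi^{2N}}.
\end{equation}
Let $\CB$ be an orthogonal basis of spherical Hecke--Maass cusp forms for $\PGL_2(\CO)$. A form $f\in\CB$ has Laplace eigenvalue $N^2(\frac14+t_f^2)$, Hecke eigenvalues $\lambda_f(\mathfrak m)$, and harmonic weight $\omega_f=1/(2L(1,\Sym^2f))$. The moments in question are
\[
\CM_q(\mathfrak m)=\sum_{f\in\CB}\omega_fk(t_f)\lambda_f(\mathfrak m)L(\half,f)^q,\qquad
k(t)=e^{-(t-T)^2/M^2}+e^{-(t+T)^2/M^2}.
\]
Let $M=T^\beta$. For $F=\BQ$ set $\theta=\frac{13}{84}$ and
\[
(\alpha_1,\alpha_2)=\begin{cases}(0,0),&\text{if }\beta\geqslant\frac23+\eps,\\ (0,2\theta),&\text{if }\frac{1273}{4053}+\eps\leqslant\beta<\frac23+\eps,\\ (2\theta,4\theta),&\text{otherwise}.\end{cases}
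\]
For $F\neq\BQ$ set $\theta=\frac9{56}$, and let $(\alpha_1,\alpha_2)$ be $(0,2\theta)$ if $\beta\geqslant\frac78+\eps$ and $(2\theta,4\theta)$ otherwise.

\begin{thm}\label{thm: main}
Let $\eps\leqslant\beta\leqslant1-\eps$. If $\RN(\mathfrak m)\leqslant T^{N-\eps}$, then
\begin{equation}\label{eq: M1}
\CM_1(\mathfrak m)=4\sqrt\pi c_1\frac{MT^N}{\sqrt{\RN(\mathfrak m)}}\big(1+O((M/T)^2)\big)+O\big(MT^{N\alpha_1+\eps}\big).
\end{equation}
If $\RN(\mathfrak m)\leqslant T^{2N-\eps}$, then
\begin{equation}\label{eq: M2}
\begin{split}
\CM_2(\mathfrak m)={}&8\sqrt\pi c_1\frac{\tau(\mathfrak m)MT^N}{\sqrt{\RN(\mathfrak m)}}\bigg(\gamma_1\log\frac{T^N}{\sqrt{\RN(\mathfrak m)}}+\gamma_0'+O(MT^\eps/T)\bigg)\\
&+O\bigg(MT^{N\alpha_2+\eps}+\frac{\sqrt{\RN(\mathfrak m)}\,T^{N/2+\eps}}{M^{1-N/2}}\bigg).
\end{split}
\end{equation}
For $F=\BQ$, one may replace $O(MT^\eps/T)$ by $O((M/T)^2\log T)$, and one may omit the last error term when $\RN(\mathfrak m)\leqslant M^{2-\eps}$.
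\end{thm}

\begin{rem}
This is Theorem 1.1 of \cite{LQ}, with one correction. For $F\ne\BQ$, the arXiv text of that paper has $c_1=\sqrt{|d_F|}/8\pi^3$. That value belongs to the weights $\pi\omega_f/|d_F|$ rather than $\omega_f$, a rescaling which does not affect non-vanishing proportions. The value in \eqref{eq: constants} is derived below.

Here is an independent check, which is not part of the proof. The quotient by $\PGL_2(\CO)$ has volume $V=|d_F|^{3/2}\zeta_F(2)/8\pi^2$. Weyl's law gives the density $2V\pi^{-2}t^2\nd t$ on $\BR$, and the Plancherel average of $\omega_f$ is $1/(2\zeta_F(2))$. Their product is $c_1t^2\nd t$ with $c_1$ as in \eqref{eq: constants}.
\end{rem}

No lemma of \cite{LQ} is used. We quote classical spectral theory and Kontorovich--Lebedev inversion. We also quote the same bounds for $\zeta_F$ as \cite{LQ}, which enter only through the exponents $\alpha_q$.

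\subsection*{Notation}
The parameter $T$ is large, and implied constants may depend on $F$, $\eps$ and $A$. A quantity is \emph{negligible} if it is $O(T^{-A})$ for every $A>0$. The small number $\eps$ need not be the same at each appearance.

\part{Preliminaries}

\section{Number Theoretic Notation}

\subsection{Basic Notions}
Put $D=|d_F|$ and $w=|\CO^\times|$. We give $F_\infty=\BR$ or $\BC$ the Lebesgue measure, so $\CO$ has covolume $\nu=\sqrt D/N$. The lattice $\CO$ is self-dual for the character $e_F(x)=\exp(2\pi i\,\mathrm{Tr}(x/\sqrt{d_F}))$. We name ideals by generators, so that $\mathfrak m=(m)$ and $\RN(m)=|m|^N$. Let $\tau_s(n)=\sum_{(a)(b)=(n)}\RN(a/b)^s$ and $\tau=\tau_0$.

\subsection{Gamma Factors}
Define
\[
\gamma(s)=D^{s/2}(N\pi)^{-Ns/2}\Gamma(Ns/2),\qquad\gamma(s,t)=\gamma(s+it)\gamma(s-it),
\]
and $\xi(s)=\gamma(s)\zeta_F(s)$. Let $\nd\mu(t)$ be $t\tanh(\pi t)\nd t$ if $N=1$ and $t^2\nd t$ if $N=2$. Put $\kappa=\nu\gamma(1)$, which is $1$ or $D/4\pi$ respectively. The class number formula and the reflection formula give
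\begin{equation}\label{eq: identities}
\gamma_1=\frac2{Nw\gamma(1)},\qquad c_1=\frac{N^3\kappa^2}{8\pi^2\nu},\qquad
\gamma(1,2t)\,t\sinh(\pi Nt)\,\nd t=N\kappa\,\nd\mu(t).
\end{equation}
The Whittaker function $W_t(y)=y^{N/2}K_{iNt}(2\pi Ny/\sqrt D)$ has the standard integrals
\begin{equation}\label{eq: Mellin W}
\int_0^\infty W_t(y)y^{Ns}\frac{\nd y}y=\frac{\gamma(\half+s,t)}4,\qquad
\int_0^\infty W_t(y)^2\frac{\nd y}y=\frac{\gamma(1)^2\gamma(1,2t)}{8\gamma(2)},
\end{equation}
valid for $|\Im t|<\frac12+\Re s$ and $|\Im t|<\frac12$ respectively.

\subsection{The Dedekind Zeta Function}\label{sec: zeta}
Besides the classical estimate $1/\zeta_F(s)\ll(1+|s|)^\eps$ for $\Re s\geqslant1$, we need the following.
\begin{itemize}
\item[(Z1)] $\zeta_F(\frac12+it)\ll(1+|t|)^{N\theta+\eps}$. This is \cite{Bou}, combined for $N=2$ with the Weyl bound for a fixed Dirichlet $L$-function \cite{HB}.
\item[(Z2)] $\int_T^{T+U}|\zeta_F(\frac12+it)|^2\nd t\ll UT^\eps$ for $U\leqslant T$, provided $U\geqslant T^{1273/4053+\eps}$ if $N=1$ \cite[Theorem 3]{BW}, or $U\geqslant T^{7/8+\eps}$ if $N=2$ \cite{Mul}.
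\item[(Z3)] $\int_T^{T+U}|\zeta(\frac12+it)|^4\nd t\ll UT^\eps$ for $T^{2/3+\eps}\leqslant U\leqslant T$; see \cite{IM}.
\end{itemize}

\section{\texorpdfstring{Automorphic Forms on $\mathrm{GL}_2$}{Automorphic Forms on GL(2)}}

The material of \S\S\ref{sec: space}--\ref{sec: pretrace} is classical; see \cite{Iwa} for $N=1$ and \cite{EGM} for $N=2$.

\subsection{Hyperbolic Space}\label{sec: space}
Let $\BH=\{z=(x,y):x\in F_\infty,\ y>0\}$, with measure $\nd z=\nd x\,\nd y/y^{N+1}$. The hyperbolic cosine of the distance is
\[
C(z,z')=\frac{|x-x'|^2+y^2+y'^2}{2yy'}.
\]
Put $\langle z\rangle=|x|/y$ and $q_z(c,d)=(|cx+d|^2+|c|^2y^2)/y$. A matrix $\sigma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\mathrm{GL}_2(F_\infty)$ acts on $\BH$ as an isometry, and
\begin{gather}
\langle\sigma z\rangle=\frac{|(ax+b)\overline{(cx+d)}+a\bar cy^2|}{|\det\sigma|\,y},\qquad
1+\langle\sigma z\rangle^2=\frac{q_z(a,b)q_z(c,d)}{|\det\sigma|^2},\label{eq: action}\\
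C(\sigma(0,y),(0,y'))=\frac{|a|^2y/y'+|d|^2y'/y+|c|^2yy'+|b|^2/(yy')}{2|\det\sigma|}.\label{eq: distance}
\end{gather}
Let $\Gamma_m$ be the set of matrices over $\CO$ whose determinant generates $(m)$, taken modulo scalar units. The group $\Gamma_1=\PGL_2(\CO)$ has one cusp, whose cross-section has measure $\nu/w$. The Hecke operators are
\[
T_mf(z)=\RN(m)^{-1/2}\sum_{\sigma\in\Gamma_1\backslash\Gamma_m}f(\sigma z).
\]

\subsection{Cusp Forms and Eisenstein Series}\label{sec: forms}
We scale each $f\in\CB$ so that
\begin{equation}\label{eq: Fourier}
f(z)=\sum_{n\in\CO\smallsetminus\{0\}}\frac{\lambda_f(n)}{\sqrt{\RN(n)}}W_{t_f}(|n|y)e_F(nx).
\end{equation}
Let $E(z,s)$ be the Eisenstein series, with constant term $y^{Ns}+\frac{\xi(2s-1)}{\xi(2s)}y^{N(1-s)}$, and put $E_t(z)=\frac12\xi(1+2it)E(z,\frac12+it)$. Then
\[
E_t(z)=\frac12\sum_\pm\xi(1\pm2it)y^{N(1/2\pm it)}+E_t^\circ(z),
\]
where $E_t^\circ$ is the series \eqref{eq: Fourier} with $t$ and $\tau_{it}(n)$ in place of $t_f$ and $\lambda_f(n)$. Thus $E_t$ is even in $t$, and holomorphic apart from simple poles at $\pm i/2$.

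For $f\in\CB$, unfolding gives
\[
\int_{\Gamma_1\backslash\BH}f(z)^2E(z,s)\,\nd z=\nu\frac{\zeta_F(s)L(s,\Sym^2f)}{\zeta_F(2s)}\int_0^\infty W_{t_f}(y)^2y^{N(s-1)}\frac{\nd y}y.
\]
At $s=1$ the residue of $E(z,s)$ is $\gamma(1)\gamma_1/(2\xi(2))$. Hence, by \eqref{eq: Mellin W},
\begin{equation}\label{eq: norm}
\|f\|^2=\frac{\kappa\gamma(1,2t_f)}{8\omega_f}.
\end{equation}

Let $\Pi$ consist of $\CB$ and the $E_t$ with $t\in\BR$. For $f=E_t$ we write $t_f=t$, $\lambda_f=\tau_{it}$ and $L(s,f)=\zeta_F(s+it)\zeta_F(s-it)$. Then $T_mf=\lambda_f(m)f$ for all $f\in\Pi$. Give $\Pi$ the measure $\nd\omega$ which has mass $\omega_f$ at $f\in\CB$ and equals $\nd t/(4\pi\gamma_1|\zeta_F(1+2it)|^2)$ on the $E_t$.

Only crude bounds are needed on $\Pi$. We have $|\lambda_f(n)|\leqslant\tau(n)\sqrt{\RN(n)}$. Both $L(\frac12,f)$ and $\omega_f$ grow at most polynomially in $t_f$ (by convexity and \cite{Bru}), and so does the number of cusp forms up to a given height. Finitely many $t_f$ may be non-real, and these lie in $i(0,\frac12)$.

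\subsection{The Pre-trace Formula}\label{sec: pretrace}
Let $h(t)$ be even, entire, and real on $\BR$. Assume that $h(i/2)=0$ and that $h$ has Gaussian decay in horizontal strips. Define $g$, $Q$ and $\phi$ by
\begin{gather}
Q(\cosh r)=g(r)=\frac N{2\pi}\int_\BR h(t)e^{iNtr}\nd t,\notag\\
\phi(v)=-\frac1{\sqrt2\pi}\int_\BR Q'(v+u^2)\nd u\quad(N=1),\qquad\phi(v)=-\frac{Q'(v)}{2\pi}\quad(N=2).\label{eq: phi}
\end{gather}
Then $\phi$ is smooth on $[1,\infty)$, and it decays rapidly together with its derivatives. By Selberg's theorem,
\begin{equation}\label{eq: Selberg}
\int_\BH\phi(C(z,z'))U(z)\,\nd z=h(t)U(z')
\end{equation}
for every Laplace eigenfunction $U$ of moderate growth with eigenvalue $N^2(\frac14+t^2)$. Moreover,
\begin{align*}
\sum_{\sigma\in\Gamma_1}\phi(C(\sigma z,z'))={}&\sum_{f\in\CB}h(t_f)\frac{f(z)f(z')}{\|f\|^2}\\
&+\frac{Nw}{4\pi\nu}\int_\BR h(t)E(z,\half+it)\overline{E(z',\half+it)}\,\nd t.
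\end{align*}
The constant function is absent because $h(i/2)=0$. By \eqref{eq: identities} and \eqref{eq: norm}, this reads
\begin{equation}\label{eq: pretrace}
\sum_{\sigma\in\Gamma_1}\phi(C(\sigma z,z'))=\frac8\kappa\int_\Pi\frac{h(t_f)}{\gamma(1,2t_f)}f(z)f(z')\,\nd\omega(f).
\end{equation}
Since $|K_s(y)|\leqslant K_{\Re s}(y)$, the factors that accompany $h$ in the spectral sums below grow at most exponentially in $t$. The Gaussian decay of $h$ therefore justifies the interchanges and contour shifts made in them.

\subsection{Periods}
For a $\Gamma_1$-invariant function $\Phi$, put
\[
P(\Phi)=\int_0^\infty\Phi(0,y)\frac{\nd y}y=2\int_1^\infty\Phi(0,y)\frac{\nd y}y,
\]
where we used $\Phi(0,y)=\Phi(0,1/y)$. For $f\in\Pi$, put $\Lambda(f)=\frac w4\gamma(\frac12,t_f)L(\frac12,f)$. Split the Mellin transform of the series \eqref{eq: Fourier} at $y=1$, as Hecke did, and use \eqref{eq: Mellin W}. This gives $\Lambda(f)=P(f)$ for $f\in\CB$, and
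\begin{equation}\label{eq: Hecke}
\Lambda(E_t)=2\int_1^\infty E_t^\circ(0,y)\frac{\nd y}y-\sum_\pm\frac{\xi(1\pm2it)}{N(\frac12\pm it)}.
\end{equation}
Although $P(E_t)$ diverges, the next lemma lets us treat $E_t$ like a cusp form.

\begin{lem}\label{lem: packet}
Let $b(t)$ be even and entire, with Gaussian decay in horizontal strips, and let $b(i/2)=0$. Put $\Phi=\int_\BR b(t)E_t|\xi(1+2it)|^{-2}\nd t$. Then $P(\Phi)$ converges absolutely and equals $\int_\BR b(t)\Lambda(E_t)|\xi(1+2it)|^{-2}\nd t$.
\end{lem}

\begin{proof}
On $y\geqslant1$ the part coming from $E_t^\circ$ may be integrated under the $t$-integral. The constant term of $\Phi$ is $\int_\BR b(t)y^{N(1/2+it)}\xi(1-2it)^{-1}\nd t$. As $\xi(1-2it)\ne0$ for $\Im t\geqslant0$, we may move the contour to $\Im t=1$. There $|y^{N(1/2+it)}|=y^{-N/2}$, so the constant term contributes to $P(\Phi)$ the amount
\[
-2\int_{\Im t=1}\frac{b(t)\,\nd t}{N(\frac12+it)\xi(1-2it)}.
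\]
Since $b(i/2)=0$, we may move back to $\BR$. Now compare with \eqref{eq: Hecke}.
\end{proof}

\section{Choice of Weight Function}\label{sec: weight}

The weight that will appear in the moments is $H=h\Omega$, where
\[
\Omega(t)=\frac{\gamma(\frac12,t)^2}{\kappa\gamma(1,2t)}=\mathrm{const}\cdot\prod_\pm\frac{\Gamma(\frac N4\pm\frac{iNt}2)}{\Gamma(\frac N4+\frac12\pm\frac{iNt}2)}.
\]
By Stirling's formula, $R(t)=(t^2+\frac14)^{-3}\Omega(t)^{-1}$ is holomorphic and of size $\asymp T^{-5}$ in the disc $|t-T|\leqslant T/2$. Let $R_J$ be its Taylor polynomial of degree $J$ at $T$. From now on
\[
h(t)=(t^2+\tfrac14)^3\sum_\pm R_J(\pm t)e^{-(\pm t-T)^2/M^2}.
\]
This function satisfies the conditions of \S\ref{sec: pretrace}, and it has zeros of order at least three at $\pm i/2$.

Cauchy's estimates give $R_J(t)/R(t)=1+O(|t/T-1|^{J+1})$ for $|t-T|\leqslant T/4$. Recall that $M\leqslant T^{1-\eps}$. So for any fixed $B$ we can fix $J=J(B,\eps)$ such that
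\begin{equation}\label{eq: H=k}
H(t)-k(t)\ll(T+|t|)^{-B}
\end{equation}
for all real $t$ and all $t=t_f$. We take $B$ so large that, by the crude bounds of \S\ref{sec: forms}, replacing $H$ by $k$ in \eqref{eq: first} or \eqref{eq: exact} costs $O(1)$.

Cauchy's estimates also show that $T^{-1}(t^2+\frac14)^3R_J(t)$ is a polynomial in $(t-T)/M$ with bounded degree and coefficients. Therefore
\begin{equation}\label{eq: g}
g(r)=MT\sum_\pm e^{\pm iNTr}G(\pm Mr),
\end{equation}
where $G(r)$ is $e^{-N^2r^2/4}$ times a polynomial with bounded degree and coefficients. Put $\rho=(\log T)/M$. The Gaussian decay of $G$ and \eqref{eq: phi} give
\begin{equation}\label{eq: tail}
\phi(v)\ll(Tv)^{-A}\qquad(v\geqslant1+\rho^2).
\end{equation}
Also $g\ll MT$, and one partial integration of $e^{\pm iNTr}$ gives
\begin{equation}\label{eq: oscillation}
\int_{r_1}^{r_2}g(r)\nd r\ll M,\qquad\int_v^\infty Q(u)\nd u\ll\frac1v\quad(v\geqslant1).
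\end{equation}
For the second bound, substitute $u=\cosh r$. Then note that, for $r\geqslant0$, the function $G(\pm Mr)\sinh r$ is $O(e^{-Mr}/M)$ and its derivative is $O(e^{-Mr})$.

\part{Analysis of Integrals}

\section{The Kernel Integrated along the Geodesic}

For $x\in F_\infty$ define
\[
\psi(x)=\int_\BR\phi\big(\sqrt{1+|x|^2}\cosh u\big)\nd u,\qquad\hat\psi(x')=\int_{F_\infty}\psi(x)e_F(-xx')\nd x.
\]
Both are radial Schwartz functions, and the formula for $C$ shows that
\begin{equation}\label{eq: psi}
\int_0^\infty\phi(C(z,(0,y')))\frac{\nd y'}{y'}=\psi(\langle z\rangle).
\end{equation}

\begin{lem}\label{lem: KL}
We have $\hat\psi(0)=0$, and for $y>0$,
\begin{equation}\label{eq: KL}
\frac{y^N}\nu\hat\psi(y)=2c_1\int_\BR H(t)\frac{W_t(y)}{\gamma(\frac12,t)}\nd\mu(t).
\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq: psi} and \eqref{eq: Selberg}, $\hat\psi(0)=\int_\BH\phi(C(z,(0,1)))y^N\nd z=h(-i/2)=0$.

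Next take $U(z)=W_t(y)e_F(-x)$ in \eqref{eq: Selberg}, with $t$ real, and integrate over $z'=(0,y')$ against $\nd y'/y'$. The integrals converge absolutely. By \eqref{eq: psi} and \eqref{eq: Mellin W} we get
\[
\int_0^\infty\hat\psi(y)W_t(y)\frac{\nd y}y=\tfrac14h(t)\gamma(\half,t).
\]
We invert this by the Kontorovich--Lebedev formula \cite[\S5.14]{Leb}. It states that if $\varphi$ is smooth on $(0,\infty)$, is $O(\sqrt y)$ at $0$, and decays rapidly at $\infty$, then
\[
\varphi(y)=\frac1{\pi^2}\int_\BR\bigg(\int_0^\infty\varphi(u)K_{ir}(u)\frac{\nd u}u\bigg)K_{ir}(y)\,r\sinh(\pi r)\,\nd r.
\]
Applied to a dilate of $y^{N/2}\hat\psi(y)$, with $r=Nt$, it gives
\[
y^N\hat\psi(y)=\frac{N^2}{4\pi^2}\int_\BR h(t)\gamma(\half,t)W_t(y)\,t\sinh(\pi Nt)\,\nd t.
\]
By \eqref{eq: identities}, this is \eqref{eq: KL}.
\end{proof}

\section{Bounds for the Orbital Integrals}

For $x\in F_\infty\smallsetminus\{0,1\}$ put $X=|x|$, $Y=|1-x|$, and
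\[
I(x)=\iint_{\BR^2}\phi(X\cosh u+Y\cosh v)\,\nd u\,\nd v.
\]
Since $I(x)=I(1-x)$, it suffices to treat $X\leqslant Y$. In that case $Y\geqslant\frac12$.

\begin{lem}\label{lem: I}
Let $X\leqslant Y$.

{\rm(1)} If $X+Y\geqslant1+\rho^2$, then $I(x)\ll T^{-A}(X+Y)^{-A}/\sqrt X$, even with $|\phi|$ in place of $\phi$.

{\rm(2)} If $N=2$, then $I(x)\ll MT/\sqrt X$.

{\rm(3)} If $N=1$ and $-1\leqslant x\leqslant-T^{-2}$, then $I(x)\ll M\sqrt T/X^{1/4}$.

{\rm(4)} If $N=1$ and $T^{-2+\eps}\leqslant x\leqslant\frac12$, then $I(x)\ll\log T$.
\end{lem}

\begin{proof}
We use the second mean value theorem in the following form: if $b\geqslant0$ is decreasing, then $|\int_{s_0}^\infty ab|\leqslant b(s_0)\sup_{s}|\int_{s_0}^sa|$.

The substitution $u_1=\sqrt{2X}\sinh(u/2)$, $u_2=\sqrt{2Y}\sinh(v/2)$ gives
\begin{equation}\label{eq: I}
I(x)=4\iint_{\BR^2}\frac{\phi(X+Y+u_1^2+u_2^2)}{\sqrt{(2X+u_1^2)(2Y+u_2^2)}}\nd u_1\nd u_2.
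\end{equation}
So (1) follows from \eqref{eq: tail}. If $N=2$, then in polar coordinates
\[
I(x)=-\frac1\pi\int_0^{2\pi}\!\!\int_0^\infty\frac{Q'(X+Y+s)\,\nd s\,\nd\alpha}{\sqrt{(2X+s\cos^2\alpha)(2Y+s\sin^2\alpha)}}.
\]
The weight decreases in $s$ and $Q\ll MT$. This proves (2).

Now let $N=1$. Insert \eqref{eq: phi} in \eqref{eq: I}, call the new variable $u_3$, and put $v=X+Y+u_1^2$. Polar coordinates and a partial integration give
\[
\iint_{\BR^2}\frac{Q'(v+u_2^2+u_3^2)}{\sqrt{2Y+u_2^2}}\nd u_2\nd u_3=-\frac{\pi Q(v)}{\sqrt{2Y}}+\frac14\int_0^{2\pi}\!\!\int_0^\infty\frac{Q(v+s)\cos^2\alpha\,\nd s\,\nd\alpha}{(2Y+s\cos^2\alpha)^{3/2}}.
\]
The last term is $O(1/v)$ by the mean value theorem and \eqref{eq: oscillation}. As $X\geqslant T^{-2}$, it contributes $O(\log T)$ to $I(x)$. In the first term substitute $v=\cosh r$, and note that $\{Y+X,Y-X\}=\{1,1-2x\}$. With $\cosh\delta=X+Y$ we obtain
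\[
I(x)=\frac2{\sqrt Y}\int_\delta^\infty g(r)a(r)\,\nd r+O(\log T),
\]
where
\[
a(r)=\sqrt{\frac{\cosh r+1}{\cosh r-1+2x}}=\frac1{\sqrt{x+(1-x)\tanh^2(r/2)}}.
\]

In case (3), $\cosh\delta=1-2x$, so $\delta\asymp\sqrt X$. The function $a$ is decreasing, and $a(r)\ll(\delta(r-\delta))^{-1/2}$ for $\delta<r\leqslant\delta+1/T$. Estimate trivially on this interval. Beyond it, use the mean value theorem and \eqref{eq: oscillation}. Both parts are $O(M\sqrt{T/\delta})$, which proves (3).

In case (4), $\delta=0$ and the integrand is even, so the integral is $\frac12\int_\BR ga$. All derivatives of $(1+s^2)^{-1/2}$ and $\tanh s$ are bounded on $\BR$, so the second expression for $a$ gives $a^{(j)}\ll_jx^{-(j+1)/2}$. By \eqref{eq: g}, each partial integration saves a factor $T/(M+x^{-1/2})\gg T^{\eps/2}$. The integral is therefore negligible.
\end{proof}

\part{The Twisted First and Second Moments}

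\section{Setup: a Poincar\'e Series}

Define
\begin{equation}\label{eq: Theta}
\Theta_m(z)=\frac1{2w\sqrt{\RN(m)}}\sum_{\sigma\in\Gamma_m}\psi(\langle\sigma z\rangle),
\end{equation}
so that $\Theta_m=T_m\Theta_1$. By \eqref{eq: action} the series converges absolutely, even if $\psi$ is formed with $|\phi|$.

\begin{prop}\label{prop: spectral}
We have
\begin{align}
\Theta_m(z)&=\int_\Pi H(t_f)\lambda_f(m)L(\half,f)\frac{f(z)}{\gamma(\frac12,t_f)}\nd\omega(f),\label{eq: Theta spectral}\\
P(\Theta_m)&=\frac w4\int_\Pi H(t_f)\lambda_f(m)L(\half,f)^2\nd\omega(f).\label{eq: P spectral}
\end{align}
\end{prop}

\begin{proof}
Apply $P$ to \eqref{eq: pretrace} in the variable $z'$. On the left use \eqref{eq: psi}. On the continuous spectrum use Lemma \ref{lem: packet} with $b(t)=h(t)E_t(z)$. This gives \eqref{eq: Theta spectral} for $m=1$, and applying $T_m$ gives it in general.

Now apply $P$ again, and use Lemma \ref{lem: packet} with
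\[
b(t)=h(t)\tau_{it}(m)\xi(\half+it)\xi(\half-it).
\]
The product of the two $\xi$-factors has only double poles at $\pm i/2$, so this $b$ is entire and vanishes there.
\end{proof}

Next we dispose of the Eisenstein series. We have
\begin{equation}\label{eq: M+E}
\int_\Pi k(t_f)\lambda_f(m)L(\half,f)^q\nd\omega(f)=\CM_q(m)+\CE_q(m),
\end{equation}
where
\[
\CE_q(m)=\frac1{4\pi\gamma_1}\int_\BR k(t)\tau_{it}(m)\frac{|\zeta_F(\frac12+it)|^{2q}}{|\zeta_F(1+2it)|^2}\nd t.
\]
Cut the range into intervals of length $M$, and use $|\tau_{it}(m)|\leqslant\tau(m)\ll T^\eps$. Apply (Z3) or (Z2) when $\beta$ permits, and bound the remaining factors of $\zeta_F$ by (Z1). In every case this gives
\begin{equation}\label{eq: E}
\CE_q(m)\ll MT^{N\alpha_q+\eps}.
\end{equation}

\section{The Twisted First Moment}

Let $\RN(m)\leqslant T^{N-\eps}$. We compute the $m$-th Fourier coefficient of $\Theta_1$ at height $y\geqslant2$.

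If $ac\ne0$, then $q_z(a,b)q_z(c,d)\geqslant y^2\geqslant4$. By \eqref{eq: action} and \eqref{eq: tail}, these matrices contribute to \eqref{eq: Theta} at most
\[
O\bigg(T^{-A}\Big(\sum_{c\ne0}\sum_dq_z(c,d)^{-A}\Big)^2\bigg)=O(T^{-A}/y).
\]
The matrices with $c=0$ and those with $a=0$ contribute equally. By Poisson summation they give together
\begin{equation}\label{eq: Poisson}
\sum_{b\in\CO}\psi\Big(\frac{x+b}y\Big)=\frac{y^N}\nu\sum_{n\in\CO}\hat\psi(ny)e_F(nx).
\end{equation}

Fix a smooth increasing function $\eta$ that is $0$ on $(0,2]$ and $1$ on $[3,\infty)$. Put
\[
V(t)=\frac4{\gamma(\frac12,t)}\int_0^\infty\eta(y)W_t(|m|y)\frac{\nd y}y.
\]
Compare the coefficients of $e_F(mx)$ in \eqref{eq: Theta spectral} and \eqref{eq: Poisson}, insert \eqref{eq: KL}, and integrate against $\eta(y)\nd y/y$. We obtain
\begin{equation}\label{eq: first}
\int_\Pi(HV)(t_f)\lambda_f(m)L(\half,f)\,\nd\omega(f)=\frac{2c_1}{\sqrt{\RN(m)}}\int_\BR HV\,\nd\mu+O(T^{-A}).
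\end{equation}

\begin{lem}\label{lem: V}
We have $V(t)\ll(1+|t|)^N$ for real $t$ and for $t=t_f$. For real $t$ with $T/2\leqslant|t|\leqslant2T$ we have $V(t)=1+O(T^{-A})$.
\end{lem}

\begin{proof}
If $t\in i(0,\frac12)$, then $W_t>0$, so $0\leqslant V(t)\leqslant1$. Let $t$ be real. The function $\tilde\eta(s)=\int\eta'(y)y^{-Ns}\nd y$ is entire and decays rapidly in vertical strips, and $\tilde\eta(0)=1$. Mellin inversion and \eqref{eq: Mellin W} give
\[
V(t)=\frac1{2\pi i}\int_{(1)}\tilde\eta(s)\frac{\gamma(\frac12+s,t)}{\gamma(\frac12,t)}\RN(m)^{-s}\frac{\nd s}s.
\]
On a line $\Re s=j\in\BZ$, Stirling's formula bounds the quotient of gamma factors by $O_j\big((1+|t|)^{Nj}(1+|s|)^{O_j(1)}\big)$. Taking $j=1$ gives the first claim.

For the second, move the contour to $\Re s=-j$ with $j$ large. The new integral is $O_j((\RN(m)/T^N)^j)$, and the pole at $s=0$ has residue $1$. The other poles have $\Im s=\pm t$. Their residues are $O(T^{O_j(1)}|\tilde\eta(s)|)$, and hence negligible.
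\end{proof}

By Lemma \ref{lem: V} and \eqref{eq: H=k}, we may replace $HV$ by $k$ on both sides of \eqref{eq: first} with error $O(1)$. Since
\[
\int_\BR k\,\nd\mu=2\sqrt\pi MT^N\big(1+O((M/T)^2)\big),
\]
formula \eqref{eq: M1} follows from \eqref{eq: M+E} and \eqref{eq: E}.

\section{The Twisted Second Moment}

\subsection{An Exact Formula}
Let $\ell(t)$ be the logarithmic derivative of $s\mapsto\gamma(s,t)$ at $s=\frac12$, and put
\[
\CS(m)=\frac1{\sqrt{\RN(m)}}\sum_{n\in\CO\smallsetminus\{0,m\}}\tau(n)\tau(m-n)I(n/m).
\]

\begin{prop}\label{prop: exact}
For every nonzero $m\in\CO$,
\begin{equation}\label{eq: exact}
\begin{split}
&\int_\Pi H(t_f)\lambda_f(m)L(\half,f)^2\nd\omega(f)\\
&\quad=\frac{4c_1\tau(m)}{\sqrt{\RN(m)}}\int_\BR H(t)\Big(\gamma_0+\gamma_1\ell(t)-\gamma_1\log\sqrt{\RN(m)}\Big)\nd\mu(t)+\CS(m).
\end{split}
\end{equation}
\end{prop}

\begin{proof}
By \eqref{eq: P spectral}, \eqref{eq: Theta} and \eqref{eq: action}, the left side equals
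\begin{equation}\label{eq: geometric}
\frac2{w^2\sqrt{\RN(m)}}\int_0^\infty\sum_{\sigma\in\Gamma_m}\psi\bigg(\frac{a\bar cy+b\bar d/y}{|m|}\bigg)\frac{\nd y}y.
\end{equation}

First let $abcd\ne0$, and put $n=m\,ad/\det\sigma$. Then $m-n=-m\,bc/\det\sigma$, and each $n\in\CO\smallsetminus\{0,m\}$ arises from $w^2\tau(n)\tau(m-n)$ elements of $\Gamma_m$. Use \eqref{eq: psi} and \eqref{eq: distance}, and substitute $e^u=|a/d|\,y/y'$ and $e^v=|c/b|\,yy'$. The integral of the term $\sigma$ becomes $\frac12I(n/m)$. Lemma \ref{lem: I} (1) shows that the sum converges absolutely, so these terms contribute $\CS(m)$.

Now let $abcd=0$. Put $\vartheta(y)=\sum_{b\in\CO}\psi(b/y)$. The matrices with $c=0$ contribute $w\sum_{(a)\mid(m)}\vartheta(|a|y)$ to the sum in \eqref{eq: geometric}, and so do those with $a=0$. The cases $b=0$ and $d=0$ give the same with $1/y$ in place of $y$. The $2w\tau(m)$ diagonal and antidiagonal matrices have been counted twice, and each contributes $\psi(0)$. So the total is
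\[
2w\sum_{(a)\mid(m)}\big(\vartheta(|a|y)+\vartheta(|a|/y)-\psi(0)\big).
\]
By the symmetry $y\mapsto1/y$, its integral is $4w\sum_{(a)\mid(m)}Z_a(0)$, where
\[
Z_a(s)=\int_0^\infty\big(\vartheta(|a|y)-\psi(0)\mathbf 1_{y<1}\big)y^{Ns}\frac{\nd y}y.
\]
This function is entire. Indeed $\vartheta(y)-\psi(0)$ decays rapidly as $y\to0$, while $\vartheta(y)$ decays rapidly as $y\to\infty$ by \eqref{eq: Poisson} and $\hat\psi(0)=0$. For $\Re s>0$, formulae \eqref{eq: Poisson}, \eqref{eq: KL} and \eqref{eq: Mellin W} give
\[
Z_a(s)=\frac{wc_1}2\cdot\frac{\zeta_F(1+s)}{\RN(a)^s}\int_\BR H(t)\frac{\gamma(\frac12+s,t)}{\gamma(\frac12,t)}\nd\mu(t)-\frac{\psi(0)}{Ns}.
\]
Taking constant terms at $s=0$, we find
\[
Z_a(0)=\frac{wc_1}2\int_\BR H(t)\big(\gamma_0+\gamma_1\ell(t)-\gamma_1\log\RN(a)\big)\nd\mu(t).
\]
It remains to note that $\sum_{(a)\mid(m)}\log\RN(a)=\tau(m)\log\sqrt{\RN(m)}$.
\end{proof}

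\subsection{The Main Term}
From now on $\RN(m)\leqslant T^{2N-\eps}$. Stirling's formula gives $\ell(t)=\log D+N\log(|t|/2\pi)+O(t^{-2})$ for $|t|\geqslant1$. Replace $H$ by $k$ in \eqref{eq: exact}, and expand the integrand on the right to second order at $t=\pm T$. The linear terms integrate to zero. With \eqref{eq: M+E} and \eqref{eq: E} we obtain
\begin{equation}\label{eq: almost}
\begin{split}
\CM_2(m)={}&8\sqrt\pi c_1\frac{\tau(m)MT^N}{\sqrt{\RN(m)}}\bigg(\gamma_1\log\frac{T^N}{\sqrt{\RN(m)}}+\gamma_0'+O\Big(\frac{M^2\log T}{T^2}\Big)\bigg)\\
&+\CS(m)+O\big(MT^{N\alpha_2+\eps}\big).
\end{split}
\end{equation}

To bound $\CS(m)$, we may assume $|n|\leqslant|m-n|$ by symmetry. By Lemma \ref{lem: I} (1) we may also assume, up to a negligible error, that
\begin{equation}\label{eq: ellipse}
|n|+|m-n|<(1+\rho^2)|m|.
\end{equation}
Then $|n|\leqslant|m|$, and the divisor functions are $O(T^\eps)$.

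\subsection{\texorpdfstring{The Sum $\CS(m)$ for $F=\BQ$}{The Sum S(m) over the Rationals}}
Take $m>0$. By Lemma \ref{lem: I} (4), the terms with $0<n\leqslant m/2$ contribute $O(\sqrt m\,T^\eps)$. The other terms have $n=-l$ with $1\leqslant l<m\rho^2$. By Lemma \ref{lem: I} (3) they contribute
\[
\ll\frac{MT^{1/2+\eps}}{\sqrt m}\sum_{1\leqslant l<m\rho^2}\Big(\frac ml\Big)^{1/4}\ll\frac{\sqrt m\,T^{1/2+\eps}}{\sqrt M}.
\]
This bound also absorbs $\sqrt m\,T^\eps$. If $m\leqslant M^{2-\eps}$, then the $l$-sum is empty, and $\CS(m)\ll\sqrt m\,T^\eps\ll MT^\eps$. Together with \eqref{eq: almost}, this proves \eqref{eq: M2} and both of its refinements for $F=\BQ$.

\subsection{\texorpdfstring{The Sum $\CS(m)$ for $F=\BQ(\sqrt{d_F})$}{The Sum S(m) over Imaginary Quadratic Fields}}
Write $n|m|/m=n_1+in_2$ with $n_1,n_2$ real. Since $|m-n|\geqslant|m|-n_1$, condition \eqref{eq: ellipse} implies $|n|-n_1<\rho^2|m|$. Hence
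\[
n_2^2=(|n|-n_1)(|n|+n_1)\leqslant2\rho^2|m||n|.
\]
So the $n$ with $L\leqslant|n|<2L$ lie in a rectangle with sides $O(L)$ and $O(\rho\sqrt{L|m|})$. Distinct points of $\CO$ are at least $1$ apart, so for $L\geqslant1$ there are $O(L+\rho L\sqrt{L|m|})$ such $n$. Apply Lemma \ref{lem: I} (2) and sum over the powers of two $1\leqslant L\leqslant|m|$. This gives
\[
\CS(m)\ll\frac{MT^{1+\eps}}{|m|}\sum_L\big(\sqrt{L|m|}+\rho L|m|\big)\ll\big(M+\sqrt{\RN(m)}\big)T^{1+\eps}.
\]
Finally, $M\leqslant\sqrt{\RN(m)}+M^2/\sqrt{\RN(m)}$. The term $\sqrt{\RN(m)}\,T^{1+\eps}$ is the last error in \eqref{eq: M2}, and $M^2T^{1+\eps}/\sqrt{\RN(m)}$ is covered by the $O(MT^\eps/T)$ there. Thus \eqref{eq: almost} implies \eqref{eq: M2}, and Theorem \ref{thm: main} is proved. \qed

\end{document}
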